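\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}

\theoremstyle{definition}
\newtheorem{Def}{Definition}[section]
\newtheorem{Thm}[Def]{Theorem}
\newtheorem{Lem}[Def]{Lemma}
\newtheorem{Prop}[Def]{Proposition}
\newtheorem{Cor}[Def]{Corollary}
\newtheorem{Rem}[Def]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\kk}{\Bbbk}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\SG}{\mathfrak{S}}
\newcommand{\M}{\mathfrak{M}}
\newcommand{\LL}{\mathfrak{L}}
\newcommand{\Mg}{\mathfrak{M}^{\bullet}}
\newcommand{\Zg}{Z^{\bullet}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\bO}{\mathbb{O}}
\newcommand{\bK}{\mathbb{K}}
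\newcommand{\bW}{\mathbb{W}}
\newcommand{\hK}{\widehat{K}}
\newcommand{\hH}{\widehat{H}}
\newcommand{\hV}{\widehat{V}}
\newcommand{\hP}{\widehat{P}}
\newcommand{\ii}{\mathbf{i}}
\newcommand{\jj}{\mathbf{j}}
\newcommand{\eu}{\mathrm{eu}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}

\title{A short proof of the geometric realization of\\
Dynkin quiver type quantum affine Schur-Weyl duality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Fujita identified Kang-Kashiwara-Kim's Schur-Weyl bimodule for a Dynkin quiver with the completed equivariant $K$-group of a fiber product of a graded quiver variety and a quiver flag variety. We give a simpler proof. Each of the two modules is free, becomes cyclic when one element is inverted, and becomes cocyclic when a second element, coprime to the first, is inverted. These properties and the highest weight determine the module. The proof does not use Nakajima's tensor product theorem, Varagnolo-Vasserot's theorem or the Riemann-Roch theorem, and it gives Kang-Kashiwara-Kim's action without a twist.
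\end{abstract}

\section{Introduction}

Schur-Weyl duality compares representations of $\mathfrak{sl}_{n+1}$ and of the symmetric group $\SG_d$ through their commuting actions on $(\C^{n+1})^{\otimes d}$. In its quantum affine form \cite{CP96}, the two algebras are the quantum loop algebra $U_q(L\mathfrak{sl}_{n+1})$ and the affine Hecke algebra of $GL_d$. Ginzburg-Reshetikhin-Vasserot \cite{GRV94} obtained both actions by convolution on the equivariant $K$-group of a fiber product over the nilpotent cone.

Kang-Kashiwara-Kim \cite{KKK18,KKK15} found a version for each quiver $Q$ of type $\mathsf{ADE}$ and each sum $\beta$ of simple roots of the corresponding Lie algebra $\g$. The tensor space becomes a sum $\hV^{\otimes\beta}=\bigoplus_{\ii}\hV^{\otimes\ii}$ of completed tensor products of affinized fundamental $U_q(L\g)$-modules. The completed quiver Hecke algebra $\hH_Q(\beta)$ acts on it through normalized $R$-matrices, provided that certain poles are simple. They left this condition as a conjecture in type $\mathsf{E}$.

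Fujita \cite{Fujita20} realized this bimodule geometrically. Lusztig's quiver flag variety $\F_\beta$ maps to the space $E_\beta$ of representations of $Q$. So does a graded quiver variety $\Mg_\beta$, by a theorem of Hernandez-Leclerc \cite{HL15}. Put $\cZ_\beta=\F_\beta\times_{E_\beta}\F_\beta$ and $\Zg_\beta=\Mg_\beta\times_{E_\beta}\Mg_\beta$, and let $\widehat{\Phi}_\beta$ be Nakajima's homomorphism. The aim of this paper is a simpler proof of Fujita's main theorem \cite[Theorem 1.1]{Fujita20}.

\begin{Thm}[= Proposition \ref{Prop:KLR} + Theorems \ref{Thm:left}, \ref{Thm:right}]\label{Thm:intro}
Kang-Kashiwara-Kim's formulas define a right $\hH_Q(\beta)$-action on $\hV^{\otimes\beta}$, and there are isomorphisms as shown for which the diagram
$$
\xymatrix{
U_q(L\g)\ar[r]\ar[d]^-{\widehat{\Phi}_\beta} &
\End(\hV^{\otimes\beta})\ar[d]^-{\cong} &
\hH_Q(\beta)^{\mathrm{op}}\ar[l]\ar[d]^-{\cong}\\
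\hK^{G_\beta}(\Zg_\beta)_\kk\ar[r] &
\End\bigl(\hK^{G_\beta}(\Mg_\beta\times_{E_\beta}\F_\beta)_\kk\bigr) &
\hK^{G_\beta}(\cZ_\beta)_\kk^{\mathrm{op}}\ar[l]
}
$$
commutes. The lower row is given by convolution, and the middle arrow comes from an isomorphism $\hV^{\otimes\beta}\cong\hK^{G_\beta}(\Mg_\beta\times_{E_\beta}\F_\beta)_\kk$.
\end{Thm}

We assume nothing about the orders of poles. So, as in \cite{Fujita20}, we obtain the following, which Oh-Scrimshaw \cite{OS19} proved independently by computing the denominators in type $\mathsf{E}$.

\begin{Thm}[= Corollary \ref{Cor:pole}]
The simple pole conjecture \cite[Conjecture 4.3.2]{KKK15} holds for every quiver of type $\mathsf{ADE}$.
\end{Thm}

The proof in \cite{Fujita20} obtains the left square from Nakajima's theorem on the $K$-groups of tensor product varieties \cite{Nakajima01t}. It obtains the right vertical arrow from Varagnolo-Vasserot's theorem on Borel-Moore homology \cite{VV11} and the equivariant Riemann-Roch theorem \cite{EG00}. This requires a correction by Todd classes and a final twist. The construction was extended to other families of fundamental modules in \cite{Fujita22}.

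We use none of these three theorems. The left square follows from the identity $L=L[\delta_1^{-1}]\cap L[\delta_2^{-1}]$ for a free module $L$ and coprime elements $\delta_1,\delta_2$. For a suitable pair $\delta_1,\delta_2$, both localizations are determined by the highest weight vector, on the algebraic side as on the geometric side (Lemma \ref{Lem:rigid}). The right vertical arrow follows from one comparison of leading terms, made directly in $K$-theory. Our inputs from representation theory are the basic properties of Nakajima's homomorphism \cite{Nakajima01}, Kashiwara's cyclicity theorem \cite{Kashiwara02}, and the polynomial representation of the quiver Hecke algebra \cite{KL09}. The original proof also draws on these three papers.

Several ideas come from earlier work. The reduction to one fiber of $\F_\beta$, and the detection of the right action on the highest weight space, are Fujita's. Varagnolo-Vasserot \cite{VV02} identified standard modules with suitably ordered tensor products, and already used the transposition and the duality that appear in Proposition \ref{Prop:cocyclic}. The leading term argument adapts those of \cite[Chapter 7]{CG97} and \cite{VV11}. Comparing free modules away from codimension two is a familiar device; see for example \cite{BFN18}. What we add is the characterization in Lemma \ref{Lem:rigid} and its use for all orders of the tensor factors. The Morita equivalence and the equivalence of categories in \cite{Fujita20} are separate results, which we do not treat.

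Section \ref{Sec:HL} introduces the varieties. Section \ref{Sec:Conv} treats the two convolution algebras. Section \ref{Sec:SW} identifies the bimodule.

\paragraph{Convention.}
We put $\kk=\mathbb{Q}(q)$. Varieties are complex and quasi-projective. The $\kk$-algebra $U_q=U_q(L\g)$ has Drinfeld generators $e_{j,r},f_{j,r},q^h,h_{j,m}$ as in \cite{Nakajima01}. Its coproduct is that of \cite{Kashiwara02,KKK15}: on Chevalley generators, $e_j\mapsto e_j\otimes q^{-h_j}+1\otimes e_j$ and $f_j\mapsto f_j\otimes 1+q^{h_j}\otimes f_j$.

\section{Hernandez-Leclerc's isomorphism}\label{Sec:HL}

\subsection{Notation}

Let $I$ be the set of vertices of $Q$. Let $\alpha_i$ and $\varpi_i$ be the simple roots and fundamental weights of $\g$, and put $\mathsf{Q}^+=\sum_i\Z_{\ge0}\alpha_i$. The symbol $i\to j$ indicates an arrow, and $i\sim j$ adjacency. Fix $\beta=\sum_i d_i\alpha_i\in\mathsf{Q}^+$, put $d=\sum_i d_i$, and choose $D=\bigoplus_i D_i$ with $\dim D_i=d_i$. We usually drop the subscript $\beta$, writing
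$$
E=E_\beta=\bigoplus_{i\to j}\Hom(D_i,D_j),\qquad G=G_\beta=\prod_i GL(D_i).
$$
Let $I^\beta$ be the set of $\ii=(i_1,\dots,i_d)$ with $\sum_k\alpha_{i_k}=\beta$. For $w\in\SG_d$ put $\ii w=(i_{w(1)},\dots,i_{w(d)})$. We write $\ell(w)$ for the length of $w$ and $s_k$ for the transposition $(k,k+1)$.

Fix integers $\xi_i$ with $\xi_i=\xi_j+1$ whenever $i\to j$. The simple representation of $Q$ at $i$ is the $m$-th Auslander-Reiten translate of the indecomposable injective representation at $j$, for a unique pair $(j,m)$ with $m\ge0$. We put
$$
\lambda_i=\varpi_j,\qquad p_i=\xi_j-2m,\qquad \lambda=\sum_i d_i\lambda_i .
$$
The pair $(j,p_i)$ is denoted by $\phi(\alpha_i)$ in \cite{Fujita20}.

\subsection{Quiver flag varieties}

Let $\B_\ii$ be the variety of flags $0=F_0\subset F_1\subset\dots\subset F_d=D$ of $I$-graded subspaces such that $F_k/F_{k-1}$ is a line of degree $i_k$. Let $\F_\ii\subset\B_\ii\times E$ consist of the pairs $(F,x)$ such that $x$ preserves $F$. It is a vector bundle over $\B_\ii$ and is proper over $E$. Put $\B=\bigsqcup_\ii\B_\ii$, $\F=\bigsqcup_\ii\F_\ii$ and $\cZ=\F\times_E\F$.

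In \cite{Fujita20} the steps of a flag are numbered from the top. This gives the same variety $\F$ with the labels $\ii$ reversed. For our coproduct, it is the numbering from the bottom that matches $\F_\ii$ with $\hV^{\otimes\ii}$.

Whenever $\ii$ is fixed, we choose a basis $b_1,\dots,b_d$ of $D$ with $b_k\in D_{i_k}$. Let $H\subset G$ be the diagonal torus and $y_k$ its character on $b_k$. The $H$-fixed flags are the flags $F^w\in\B_{\ii w}$, $w\in\SG_d$, with $F^w_k=\langle b_{w(1)},\dots,b_{w(k)}\rangle$. Let $E^w\subset E$ be the fiber of $\F$ over $F^w$, and put $E_\ii=E^{\id}$. The weights of $E$ are the $y_k/y_l$ with $i_k\leftarrow i_l$, each of multiplicity one. Those with $k<l$ are the weights of $E_\ii$.

\subsection{Graded quiver varieties}

Put $W_j=\bigoplus_{i:\,\lambda_i=\varpi_j}D_i$, and let
$$
\pi:\M=\bigsqcup_{\nu\in\mathsf{Q}^+}\M(\nu,\lambda)\to\M_0
$$
be Nakajima's quiver varieties with framing $W$ \cite{Nakajima01}. The variety $\M$ is smooth, only finitely many $\M(\nu,\lambda)$ are non-empty, and $\pi$ is projective. The map $\pi$ is equivariant for $\G(\lambda)=\prod_jGL(W_j)\times\C^\times$. The last factor scales all the linear maps of a quiver datum with weight one, so it contracts $\M_0$ to its origin $0$. Put $\LL=\pi^{-1}(0)$ and $Z=\M\times_{\M_0}\M$. The component $\M(0,\lambda)$ is a point of $\LL$, and $[0]$ denotes its class in $K$-theory. We write $\cV_j$ for the tautological bundles on $\M$ and $\cW_j$ for the trivial bundle with fiber $W_j$.

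Let $\gamma(t)=\bigoplus_it^{p_i}\id_{D_i}$ and $T=\{(\gamma(t),t)\mid t\in\C^\times\}\subset\G(\lambda)$, so that $G\times\C^\times=G\times T$. The graded quiver varieties are the fixed loci $\Mg=\M^T$ and $\M_0^T$.

\begin{Thm}[{\cite[Theorem 9.11]{HL15}}]
The $G$-varieties $\M_0^T$ and $E$ are isomorphic.
\end{Thm}

We identify them, so that $\Zg=\Mg\times_E\Mg=Z^T$. The two origins correspond, since $E$ has only one $G$-fixed point. On $\M_0^T$ the element $\gamma(t)^{-1}$ acts as scaling by $t$, and on $\Hom(D_i,D_j)$ it acts by $t^{p_i-p_j}$. As scaling is contracting, we get
\begin{equation}\label{Eq:height}
i_k\to i_l\ \Longrightarrow\ p_{i_k}>p_{i_l}\qquad(\ii\in I^\beta).
\end{equation}

\section{Convolution algebras}\label{Sec:Conv}

\subsection{Preliminaries on equivariant $K$-theory}

We write $K^G(Y)_\kk$ for the Grothendieck group of equivariant coherent sheaves tensored with $\kk$, and $\hK^G(Y)_\kk$ for its completion at the augmentation ideal of the representation ring $R(G)_\kk$. We use the standard properties of the convolution $*$, induction and the Thom isomorphism \cite[Chapter 5]{CG97}, and the localization theorem \cite{Thomason92}. For an equivariant vector bundle or a representation $N$, put $\eu(N)=\sum_n(-1)^n[\bigwedge^nN^*]$.

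Let $\bO=\kk[\![y_1-1,\dots,y_d-1]\!]$, with fraction field $\bK$. For $f\in\bK$ put $f^w=f(y_{w(1)},\dots,y_{w(d)})$. We fix one of the two systems of coordinates
\begin{equation}\label{Eq:coord}
x_k=y_k-1\quad(1\le k\le d)\qquad\text{or}\qquad x_k=\log y_k\quad(1\le k\le d).
\end{equation}
Everything below holds for either choice. In both cases $x_k-x_l$ and $1-y_l/y_k$ differ by a unit of $\bO$.

Fix $\ii$. Let $X$ be a smooth $G$-variety with a proper $G$-morphism $\pi_X:X\to E$. We shall take $X=\{0\}$, $\F$ or $\Mg$. For an $H$-stable subspace $E'\subset E$ put
$$
M_X(E')=K^H(\pi_X^{-1}(E'))\otimes_{R(H)}\bO .
$$
This is a left $K^G(X\times_EX)$-module by convolution, and push-forwards along inclusions of subspaces are module maps.

\begin{Lem}\label{Lem:K}
Assume that $r=\dim K(X^H)_\kk$ is finite.
\begin{enumerate}
\item For $E'\subset E''$, the push-forward $M_X(E')\to M_X(E'')$ becomes bijective when $\eu(E''/E')$ is inverted.
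\item The $\bO$-module $M_X(E_\ii)$ is free of rank $r$.
\item There is an isomorphism $\hK^G(X\times_E\F_\ii)_\kk\cong M_X(E_\ii)$. For two such varieties $X'$ and $X$, these isomorphisms commute with left convolution by $K^G(X'\times_EX)$.
\end{enumerate}
\end{Lem}

\begin{proof}
(1) The Koszul complex of the linear equations of $E'$ in $E''$ defines a map $M_X(E'')\to M_X(E')$. Both of its composites with the push-forward are multiplication by $\eu(E''/E')$.

(2) Choose integers $n_1>\dots>n_d$ so general that the cocharacter $\rho(t)b_k=t^{n_k}b_k$ has fixed locus $X^H$ in $X$. The points of $E$ having a limit under $\rho(t)$ as $t\to0$ form $E_\ii$. By properness, the points of $X$ having a limit form $Y=\pi_X^{-1}(E_\ii)$. Thus $Y$ is the disjoint union of the attracting sets $Y_C$ of the components $C$ of $X^H$.

By \cite{BB73,BB76}, the $Y_C$ are the successive differences of a filtration by closed subsets, and $Y_C\to C$ is Zariski locally an $H$-equivariant vector bundle. Hence the pull-back $K(C)\otimes R(H)\to K^H(Y_C)$ is onto. The right exact sequences of the filtration then show that $K^H(Y)_\kk$ is generated over $R(H)_\kk$ by $r$ elements. Its rank is $r$ by the localization theorem, so these elements form a basis.

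(3) We have $X\times_E\F_\ii=G\times^BY$, where $B$ is the stabilizer of $F^{\id}$. Restriction to the fiber $Y$ is therefore an isomorphism $K^G(X\times_E\F_\ii)\cong K^H(Y)$. It equals right convolution with the $H$-equivariant structure sheaf of the fiber $E_\ii\subset\F_\ii$, so it commutes with left convolution by associativity. Finally, $K^H(Y)_\kk$ is free of finite rank over $R(H)_\kk$, whose completion at the augmentation ideal of $R(G)_\kk$ is $\bO$.
\end{proof}

Taking $X=\{0\}$, we identify
$$
\hK^G(\B)_\kk=\hP:=\bigoplus_{\ii\in I^\beta}\bO\,1_\ii .
$$
Here $y_k1_\ii$ is the class of the line bundle $F_k/F_{k-1}$ on $\B_\ii$. Convolution makes $\hP$ a right $\hK^G(\cZ)_\kk$-module.

\subsection{Quiver Hecke algebra}

The quiver Hecke algebra $H_Q(\beta)$ has generators $e(\ii)$, $x_k$ and $\tau_k$. We take the relations of \cite[Definition 3.4]{Fujita20}, and write $\hH_Q(\beta)$ for the completion along the grading. Only the following description is needed. For each $w\in\SG_d$ choose a reduced expression $w=s_{k_1}\cdots s_{k_n}$, and put $\tau_w=\tau_{k_n}\cdots\tau_{k_1}$.

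\begin{Thm}[{\cite[Section 2.3]{KL09}, \cite{Rouquier08}}]\label{Thm:KL}
We have $\hH_Q(\beta)=\bigoplus_{w,\ii}\tau_we(\ii)\bO$. This algebra acts on $\hP$ from the right. The element $e(\ii)$ acts as the projection to $\bO1_\ii$, the ring $\bO=\kk[\![x_1,\dots,x_d]\!]$ acts by multiplication, and
\begin{equation}\label{Eq:poly}
(f1_\ii)\cdot\tau_k=
\begin{cases}
(x_k-x_{k+1})^{-1}(f^{s_k}-f)\,1_\ii&\text{if }i_k=i_{k+1},\\
(x_{k+1}-x_k)f^{s_k}\,1_{\ii s_k}&\text{if }i_k\leftarrow i_{k+1},\\
f^{s_k}\,1_{\ii s_k}&\text{otherwise}.
\end{cases}
\end{equation}
\end{Thm}

\begin{Prop}\label{Prop:KLR}
The algebras $\hH_Q(\beta)$ and $\hK^G(\cZ)_\kk$ act faithfully on $\hP$ and have the same image in $\End(\hP)^{\mathrm{op}}$. Hence they are isomorphic.
\end{Prop}

\begin{proof}
Fix $\ii$. The summands $\hH_Q(\beta)e(\ii)$ and $\hK^G(\F\times_E\F_\ii)_\kk=M_\F(E_\ii)$ act by maps $\hP\to\bO1_\ii=\bO$. We compare these maps with
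$$
\sigma_w:\hP\to\bO,\qquad \sum_\jj f_\jj1_\jj\mapsto(f_{\ii w})^w\qquad(w\in\SG_d).
$$
The $\sigma_w$ are distinct ring homomorphisms, so they are linearly independent over $\bK$. Say that a map has \emph{leading term} $c\sigma_w$ if it lies in $c\sigma_w+\sum_{\ell(u)<\ell(w)}\bK\sigma_u$. Let $\varepsilon(i,j)$ be $1$ if $i\leftarrow j$, be $-1$ if $i=j$, and be $0$ otherwise. Put
$$
c_w=\prod_{r<s,\ w(r)>w(s)}(x_{w(r)}-x_{w(s)})^{\varepsilon(i_{w(r)},\,i_{w(s)})}.
$$

\emph{The algebraic basis.} The reduced expression carries $\ii w$ to $\ii$. It exchanges the entries that start in positions $r<s$ once if $w(r)>w(s)$, and never otherwise. By (\ref{Eq:poly}), this exchange contributes the factor of $c_w$ indexed by $(r,s)$, up to sign. The remaining terms come from proper subwords. So $\tau_we(\ii)$ has leading term $\pm c_w\sigma_w$.

\emph{The geometric basis.} The $H$-fixed points of $\F$ are the points $(F^w,0)$. Let $[w]$ be the class of such a point, and $C_w$ its attracting cell for $\rho$. By the proof of Lemma \ref{Lem:K}(2), the classes $\zeta_w=[\mathcal{O}_{\overline{C}_w}]$ form an $\bO$-basis of $M_\F(E_\ii)$. The cell $C_w$ is isomorphic to the $\rho$-positive part $T_w^+$ of the tangent space at $(F^w,0)$. It lies over the Schubert cell of $w$ in the full flag variety of $D$, so the other fixed points in its closure have smaller length. Localizing on $\overline{C}_w$ and restricting to $C_w$, we get
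$$
\zeta_w\in\eu(T_w^+)^{-1}[w]+\sum_{\ell(u)<\ell(w)}\bK\,[u].
$$
By Lemma \ref{Lem:K}(3), a class $\zeta\in M_\F(E_\ii)$ acts by $f\mapsto f*\zeta=\chi(\F,f\otimes^{\mathbb{L}}\zeta)$, which is $\bO$-linear in $\zeta$. Since $\B$ is the zero section of $\F$, we have $f*[u]=\eu(E^u)\sigma_u(f)$. So $\zeta_w$ has leading term $\eu(E^w)\eu(T_w^+)^{-1}\sigma_w$.

The tangent space at $(F^w,0)$ is $E^w\oplus T_{F^w}\B$. A pair $r<s$ with $i_{w(r)}\leftarrow i_{w(s)}$ gives the weight $y_{w(r)}/y_{w(s)}$ of $E^w$, which is positive exactly when $w(r)<w(s)$. A pair $r<s$ with $i_{w(r)}=i_{w(s)}$ gives the weight $y_{w(s)}/y_{w(r)}$ of $T_{F^w}\B$, which is positive exactly when $w(r)>w(s)$. There are no other weights. Hence $\zeta_w$ also has leading term $c_w\sigma_w$, up to a unit of $\bO$.

\emph{Comparison.} By triangularity both actions are faithful, and we regard both algebras as algebras of operators. The class $\zeta_{\id}$ is a unit multiple of $e(\ii)$, so $e(\ii)\bO\subset\hK^G(\cZ)_\kk$. The operator $\tau_ke(\ii)$ differs from a unit multiple of $\zeta_{s_k}$ by $c\sigma_{\id}$ for some $c\in\bK$, and evaluation at $1_\ii$ shows that $c\in\bO$. As $\ii$ is arbitrary, $\hH_Q(\beta)\subset\hK^G(\cZ)_\kk$. The matrix expressing the $\tau_we(\ii)$ in the basis $\zeta_u$ therefore has entries in $\bO$. It is triangular with units on the diagonal, so the inclusion is an equality.
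\end{proof}

\subsection{Nakajima's homomorphism}

Identify $A=R(\C^\times)$ with $\Z[q^{\pm1}]\subset\kk$. Fix $\ii$, and let $\HH=H\times\C^\times=H\times T$, a maximal torus of $\G(\lambda)$. We write $\Delta:\M\to Z$ for the diagonal and $\psi^m$ for the Adams operations, $\psi^{-1}$ being duality.

\begin{Thm}[Nakajima \cite{Nakajima01}]\label{Thm:Nak}
There is a $\kk$-algebra homomorphism $\Phi_\lambda:U_q\to K^{\G(\lambda)}(Z)\otimes_A\kk$ with the following properties.
\begin{enumerate}
\item We have $\Phi_\lambda(q^h)=\sum_\nu q^{(\lambda-\nu)(h)}\Delta_*[\mathcal{O}_{\M(\nu,\lambda)}]$ and, for $m\ne0$,
$$
\Phi_\lambda(h_{j,m})=\kappa_m\,\Delta_*\psi^m\Bigl(\cW_j-(q+q^{-1})\cV_j+\sum_{j'\sim j}\cV_{j'}\Bigr),
$$
where $\kappa_m\in\kk^\times$ depends only on $m$.
\item The class $\Phi_\lambda(e_{j,r})$ is a sum, over $\nu$, of the structure sheaves of the Hecke correspondences $\mathfrak{P}_{j,\nu}\subset\M(\nu,\lambda)\times\M(\nu+\alpha_j,\lambda)$. Each is twisted by a sign and a Laurent monomial in $q$ and the determinants of the bundles $\cV_{j'},\cW_{j'}$ of the two factors. The same holds for $\Phi_\lambda(f_{j,r})$ with the transposed correspondences.
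\item The $R(\HH)$-modules $K^\HH(\LL)$ and $K^\HH(\M)$ are free of finite rank. The pairing $\langle\eta,\zeta\rangle=\chi(\M,\eta\otimes^{\mathbb{L}}\zeta)$ between them is perfect.
\item The class $[0]$ generates $K^\HH(\LL)\otimes_A\kk$ under $U_q$ and $R(\HH)$.
\end{enumerate}
\end{Thm}

Parts (1) and (2) are read off from the definition of $\Phi_\lambda$ in \cite[Section 9]{Nakajima01}. Parts (3) and (4) are Theorem 7.3.5 and Proposition 12.3.2 there; they are stated for a maximal torus in \cite[Lemma 7.9]{VV02}.

Let $X_k\in R(\HH)$ be the class of the line $\C b_k\subset W$. We make $\bO$ an $R(\HH)$-algebra by the $A$-algebra map $X_k\mapsto q^{p_{i_k}}y_k$, and put $K(Y)_\bO=K^\HH(Y)\otimes_{R(\HH)}\bO$.

\begin{Prop}\label{Prop:cocyclic}
The linear forms $\zeta\mapsto\langle[0],u\zeta\rangle$, $u\in U_q$, span the $\bO$-dual of $K(\M)_\bO$.
\end{Prop}

\begin{proof}
Let $\cU\subset K(Z)_\bO$ be the $\bO$-span of the image of $U_q$. By Theorem \ref{Thm:Nak}(1), it contains the idempotents $\Delta_*[\mathcal{O}_{\M(\nu,\lambda)}]$. The classes $\psi^m(\cW_j)$ are scalars, and $q^m+q^{-m}$ is not an eigenvalue of the adjacency matrix of the Dynkin diagram. So $\cU$ also contains $\Delta_*\psi^m(\cV_j)$ for all $m\ne0$. By Newton's identities, these classes and the idempotents generate $\Delta_*(\det\cV_j)^{\pm1}$. Multiplying by the latter on both sides removes the twists in Theorem \ref{Thm:Nak}(2).

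Thus $\cU$ is generated by certain diagonal classes, the classes $[\mathcal{O}_{\mathfrak{P}_{j,\nu}}]$, and their transposes. It is therefore stable under the transposition $z\mapsto z^t$ of the two factors of $Z$. Now $\langle[0],z*\zeta\rangle=\langle z^t*[0],\zeta\rangle$ by the projection formula. As $z$ runs over $\cU$, the class $z^t*[0]$ runs over $K(\LL)_\bO$ by Theorem \ref{Thm:Nak}(4). This is the whole dual by Theorem \ref{Thm:Nak}(3).
\end{proof}

Let $\iota:\Mg\to\M$ be the inclusion and $N$ its normal bundle. The torus $T$ has no zero weight on $N$, so $\eu(N)$ is invertible after localization at the augmentation ideal of $R(G)_\kk=R(G\times T)\otimes_A\kk$. The homomorphism $\widehat{\Phi}_\beta:U_q\to\hK^G(\Zg)_\kk$ is obtained from $\Phi_\lambda$ by restricting to $G\times T$, applying the localization map
$$
z\mapsto(1\boxtimes\eu(N)^{-1})\,(\iota\times\iota)^*z
$$
of \cite[Section 5.11]{CG97}, and completing.

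From now on we write $M(E')=M_{\Mg}(E')$. This construction makes each $M(E')$ a $U_q\otimes\bO$-module. By the localization theorem, $\iota^*$ gives isomorphisms
\begin{equation}\label{Eq:loc}
K(\LL)_\bO\cong M(0),\qquad K(\M)_\bO\cong M(E),
\end{equation}
with inverse $\zeta\mapsto\iota_*(\eu(N)^{-1}\zeta)$. They fix $[0]$, and they are $U_q$-linear by the projection formula. The dimension of $K((\Mg)^H)_\kk$ is the rank of $M(E)$, so it is finite. Hence Lemma \ref{Lem:K} applies to $\Mg$.

\section{Dynkin quiver type quantum affine Schur-Weyl duality}\label{Sec:SW}

\subsection{Cyclic and cocyclic modules}

Let $S$ be a ring with $\bO\subset S\subset\bK$. A \emph{pointed module} over $S$ is a $U_q\otimes S$-module $L$, free of finite rank over $S$, together with a vector $v$. We require that $L$ is the sum of its weight spaces, that the weights lie in $\lambda-\mathsf{Q}^+$, and that $v$ is an $S$-basis of $L_\lambda$. Let $v^*:L\to S$ take the coefficient of $v$ in the component of weight $\lambda$.

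We call $L$ \emph{cyclic} if $v$ generates it, and \emph{cocyclic} if the forms $v^*\circ u$, $u\in U_q$, span $\Hom_S(L,S)$. Both properties persist when $S$ is enlarged.

\begin{Lem}\label{Lem:rigid}
Let $\delta_1,\delta_2\in\bO$ be non-zero and without a common prime factor. Let $L$ be a pointed module over $\bO$ such that $L[\delta_1^{-1}]$ is cyclic and $L[\delta_2^{-1}]$ is cocyclic. Then the eigenvalues of the $h_{j,m}$ on $v$ determine the pair $(L,v)$ up to a unique isomorphism.
\end{Lem}

\begin{proof}
The module $L_\bK=L\otimes_\bO\bK$ is cocyclic, so each of its non-zero submodules contains $v$. It is also cyclic, hence simple. The $e_{j,r}$ kill $v$. By the triangular decomposition of $U_q$, the eigenvalues therefore determine $(L_\bK,v)$ up to a unique isomorphism. Inside $L_\bK$, the hypotheses give
$$
L[\delta_1^{-1}]=(U_q\otimes\bO[\delta_1^{-1}])\,v,\qquad
L[\delta_2^{-1}]=\{\zeta\in L_\bK\mid v^*(U_q\zeta)\subset\bO[\delta_2^{-1}]\}.
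$$
The right-hand sides depend only on $(L_\bK,v)$. Their intersection is $L$, because $L$ is free and $\bO[\delta_1^{-1}]\cap\bO[\delta_2^{-1}]=\bO$ by unique factorization.
\end{proof}

\subsection{The left action of $U_q(L\g)$}

Let $\bW(\varpi_j)$ be the module $K^{\G(\varpi_j)}(\LL)\otimes_A\kk$ given by Theorem \ref{Thm:Nak} for a one-dimensional framing at $j$. It is free of finite rank over $\kk[z^{\pm1}]$, where $z$ is the class of the framing. It is the affinized fundamental module, with highest weight vector $[0]$ (see \cite[Section 2.4]{Fujita22}). Let $V_j(c)$ be its specialization at $z=c\in\kk^\times$. We recall three algebraic facts.

\begin{Thm}\label{Thm:alg}
\begin{enumerate}
\item \cite[Proposition 7.1]{Damiani98} On a tensor product of highest weight vectors, $h_{j,m}$ acts by the sum of its eigenvalues on the factors.
\item \cite[Section 8]{Kashiwara02} After all non-zero polynomials in $z_2/z_1$ are inverted, there is a unique $U_q\otimes\kk[z_1^{\pm1},z_2^{\pm1}]$-linear isomorphism
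$$
R^{\mathrm{norm}}:\bW(\varpi_{j_1})\otimes\bW(\varpi_{j_2})\to\bW(\varpi_{j_2})\otimes\bW(\varpi_{j_1})
$$
sending $[0]\otimes[0]$ to $[0]\otimes[0]$. Here $z_k$ is the variable of $\bW(\varpi_{j_k})$.
\item \cite[Theorem 9.2]{Kashiwara02} Let $V=V_{j_1}(q^{n_1})\otimes\dots\otimes V_{j_d}(q^{n_d})$. If $n_1\ge\dots\ge n_d$, then $[0]^{\otimes d}$ generates $V$. If $n_1\le\dots\le n_d$, then every non-zero submodule of $V$ contains $[0]^{\otimes d}$.
\end{enumerate}
\end{Thm}

The spectral parameter of \cite{Kashiwara02} differs from $z$ by a sign and by a power of $q$ that is independent of $j$. This does not affect these statements.

For $\ii\in I^\beta$, write $X_k$ for the variable of the $k$-th factor below, and let it act on $\bO$ by $q^{p_{i_k}}y_k$ as before. Put
$$
\hV^{\otimes\ii}=\bigl(\bW(\lambda_{i_1})\otimes\dots\otimes\bW(\lambda_{i_d})\bigr)\otimes_{\kk[X_1^{\pm1},\dots,X_d^{\pm1}]}\bO,\qquad
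\hV^{\otimes\beta}=\bigoplus_{\ii\in I^\beta}\hV^{\otimes\ii}.
$$
With the vector $v_\ii=[0]^{\otimes d}\otimes1$, the module $\hV^{\otimes\ii}$ is pointed over $\bO$.

\begin{Thm}\label{Thm:left}
There is a unique isomorphism of $U_q\otimes\bO$-modules
$$
\hV^{\otimes\ii}\cong M(E_\ii)=\hK^G(\Mg\times_E\F_\ii)_\kk
$$
that sends $v_\ii$ to $[0]$.
\end{Thm}

\begin{proof}
The equality is Lemma \ref{Lem:K}(3). The pair $(M(E_\ii),[0])$ is a pointed module by Lemma \ref{Lem:K}(2) and Theorem \ref{Thm:Nak}(1). By Theorems \ref{Thm:Nak}(1) and \ref{Thm:alg}(1), the element $h_{j,m}$ acts on both $[0]$ and $v_\ii$ by $\kappa_m\sum_{k:\,\lambda_{i_k}=\varpi_j}X_k^m$. It remains to check the hypotheses of Lemma \ref{Lem:rigid} for both modules, with the coprime elements
$$
\delta_1=\prod_{k<l,\ p_{i_k}<p_{i_l}}(x_k-x_l),\qquad
\delta_2=\prod_{k<l,\ p_{i_k}>p_{i_l}}(x_k-x_l).
$$

\emph{The geometric module.} The weights of $E_\ii$ come from the pairs $k<l$ with $i_k\leftarrow i_l$. Those of $E/E_\ii$ come from the pairs $k<l$ with $i_k\to i_l$. By (\ref{Eq:height}), $\eu(E_\ii)$ divides $\delta_1$ and $\eu(E/E_\ii)$ divides $\delta_2$. Lemma \ref{Lem:K}(1) and (\ref{Eq:loc}) give isomorphisms of pointed modules
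$$
M(E_\ii)[\delta_1^{-1}]\cong K(\LL)_\bO[\delta_1^{-1}],\qquad
M(E_\ii)[\delta_2^{-1}]\cong K(\M)_\bO[\delta_2^{-1}].
$$
The first is cyclic by Theorem \ref{Thm:Nak}(4). The second is cocyclic by Proposition \ref{Prop:cocyclic}, since $[0]^*=\langle[0],-\rangle$.

\emph{The tensor product.} In $\bO$, a non-zero polynomial in $X_l/X_k$ is a unit times a power of $x_k-x_l$. So when the factors with variables $X_k$ and $X_l$ are adjacent, $R^{\mathrm{norm}}$ exchanges them by an isomorphism over $\bO[(x_k-x_l)^{-1}]$.

Sort the factors into weakly decreasing order of $p_{i_k}$, exchanging only adjacent factors that are strictly out of order. Every pair exchanged occurs in $\delta_1$, so the sorting is an isomorphism of pointed modules over $\bO[\delta_1^{-1}]$. The sorted module is cyclic over $\bO$, by Theorem \ref{Thm:alg}(3) and Nakayama's lemma.

In the same way, sorting into weakly increasing order is an isomorphism over $\bO[\delta_2^{-1}]$. Let $(L,v)$ be the sorted module, and $V$ its reduction modulo the maximal ideal of $\bO$. The common kernel of the forms $v^*\circ u$ on $V$ is a submodule not containing $v$, so it is zero by Theorem \ref{Thm:alg}(3). These forms thus span $V^*$, and $L$ is cocyclic by Nakayama's lemma.
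\end{proof}

\subsection{The right action of $\hH_Q(\beta)$}

Summing over $\ii$, we identify the $U_q$-modules $\hV^{\otimes\beta}$ and $\hK^G(\Mg\times_E\F)_\kk$. By Proposition \ref{Prop:KLR}, convolution then gives a right action of $\hH_Q(\beta)$ on $\hV^{\otimes\beta}$ that commutes with $U_q$. To finish the proof of Theorem \ref{Thm:intro}, we compute it.

Put $\hV^{\otimes\ii}_\bK=\hV^{\otimes\ii}\otimes_\bO\bK$. Let $R_k:\hV_\bK^{\otimes\ii}\to\hV_\bK^{\otimes\ii s_k}$ apply $R^{\mathrm{norm}}$ to the factors $k,k+1$ and exchange $y_k,y_{k+1}$ in the coefficients. This map is $U_q$-linear, and it satisfies $R_k(fv)=f^{s_k}R_k(v)$ and $R_k(v_\ii)=v_{\ii s_k}$.

\begin{Thm}\label{Thm:right}
For $v\in\hV^{\otimes\ii}$ and $f\in\bO$, we have $v\cdot e(\jj)=\delta_{\ii,\jj}\,v$, $v\cdot f=fv$ and
$$
v\cdot\tau_k=
\begin{cases}
(x_k-x_{k+1})^{-1}(R_k(v)-v)&\text{if }i_k=i_{k+1},\\
(x_{k+1}-x_k)R_k(v)&\text{if }i_k\leftarrow i_{k+1},\\
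R_k(v)&\text{otherwise}.
\end{cases}
$$
\end{Thm}

\begin{proof}
For any one of these formulas, let $\theta:\hV^{\otimes\ii}\to\bigoplus_\jj\hV^{\otimes\jj}_\bK$ be the difference of the two sides. It is $U_q$-linear. It also commutes with multiplication by $\delta=\prod_{k\ne l}(y_k-y_l)$. Indeed, $\delta$ is symmetric, so it commutes with $R_k$. For the same reason it comes from $R(GL(D))$, so it commutes with $G$-equivariant convolution.

The weight space of $\hV^{\otimes\beta}$ of weight $\lambda$ is $\hK^G(\M(0,\lambda)\times_E\F)_\kk=\hP$, with $fv_\ii$ corresponding to $f1_\ii$. On this space the formulas are those of Theorem \ref{Thm:KL}. Hence $\theta$ vanishes on $(U_q\otimes\bO)v_\ii$. Since $\hV^{\otimes\ii}[\delta_1^{-1}]$ is cyclic and $\delta_1$ divides $\delta$, this submodule contains $\delta^nv$ for large $n$. Thus $\delta^n\theta(v)=0$, and $\theta(v)=0$.
\end{proof}

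For the first choice in (\ref{Eq:coord}), $x_k$ acts on $\hV^{\otimes\ii}$ by $q^{-p_{i_k}}X_k-1$. The formulas are then exactly those of Kang-Kashiwara-Kim, as written in \cite[Remark 4.8]{Fujita20}. This proves Theorem \ref{Thm:intro}.

\begin{Cor}\label{Cor:pole}
For $i,j\in I$, the normalized $R$-matrix on $\bW(\lambda_i)\otimes\bW(\lambda_j)$ has at most a simple pole at $z_2/z_1=q^{p_j-p_i}$. It has no pole there unless $i\leftarrow j$.
\end{Cor}

\begin{proof}
Take $\beta=\alpha_i+\alpha_j$ and $\ii=(i,j)$. The operator $\tau_1$ preserves $\hV^{\otimes\beta}$. By Theorem \ref{Thm:right}, $(x_2-x_1)R_1$ therefore maps $\hV^{\otimes\ii}$ into $\hV^{\otimes\ii s_1}$, and so does $R_1$ itself unless $i\leftarrow j$. Finally, $z_2/z_1-q^{p_j-p_i}$ is a unit multiple of $x_2-x_1$ in $\bO$.
\end{proof}

\begin{Rem}
The second choice in (\ref{Eq:coord}) gives the logarithmic formulas of \cite[Theorem 4.6]{Fujita20}. Moreover, the proof of Theorem \ref{Thm:right} applies to any isomorphism $\hH_Q(\beta)\cong\hK^G(\cZ)_\kk$ under which $\hK^G(\B)_\kk$ becomes the polynomial representation after the $1_\ii$ are rescaled by units of $\bO$. One only has to rescale the isomorphisms of Theorem \ref{Thm:left} by the same units. In \cite{Fujita20} these units are ratios of Todd classes.
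\end{Rem}

\end{document}
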